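\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\Law{{\mathcal L}}
\def\M{{\mathcal M}}
\def\eps{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{On the distribution of values in Besov and Triebel-Lizorkin spaces of minimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which probability measures are laws of real functions in the Fourier-analytic spaces
$B^0_{p,q}(\T^n)$ and $F^0_{p,q}(\T^n)$. The result covers every such space with $p<\infty$ that is contained
in $L_1$, and $B^0_{\infty,q}$ for $1<q<2$. It replaces the upper bounds given by growth envelopes with
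necessary and sufficient conditions, and it extends the theorem of B.~Davis on rearrangements in the Hardy space.
For $p=1$ the criterion is the cost of matching positive values with negative ones. For $p=\infty$ it is a
smoothness condition on the quantile function. For $p<1$ and $s=n(\frac1p-1)$ we find the exact size of the
non-negative functions.
\end{abstract}

\section{Introduction and main results}

Let $B^s_{p,q}$ and $F^s_{p,q}$ be the Fourier-analytic Besov and Triebel-Lizorkin spaces on the torus
$\T^n=\R^n/\Z^n$, see Definition \ref{defsp}. The least smoothness at which they can consist of integrable
functions is $s=\sigma_p=n\max(\frac1p-1,0)$. For $p\ge1$ this happens for $B^0_{p,q}$ with $q\le\min(p,2)$ and
for $F^0_{p,q}$ with $q\le2$. For $p<1$ it happens for $B^{\sigma_p}_{p,q}$ with $q\le1$ and for all
$F^{\sigma_p}_{p,q}$, cf. \cite{SiTr}.

The growth envelopes of Haroske and Triebel \cite{H,T-SF} describe the singularities of these functions by sharp
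upper bounds for the non-increasing rearrangement $f^*$. For $s=\sigma_p$ and $p<\infty$ their computation was
completed by Vyb\'\i ral \cite{V}. The best Lorentz target is $L_p$ if $p\ge1$. If $p<1$, it is $L_{1,q}$ in the
$B$-case and $L_{1,p}$ in the $F$-case. We study the question behind these bounds: which rearrangements occur?

\begin{dfn}
The {\it law} of a real measurable function $f$ on $\T^n$ is the measure $\nu(A)=|\{f\in A\}|$ on $\R$.
For a space $X\subset L_1(\T^n)$, let $\Law(X)$ be the set of laws of the real functions in $X$.
\end{dfn}

The set $\Law(X)$ decides every inclusion of $X$ in a rearrangement-invariant space. It also records signs and
the regularity of $f^*$. For small positive smoothness, it can be studied through inequalities of
P\'olya-Szeg\H o type, cf. \cite{GR,Ci}. For smoothness zero, the closest earlier result concerns the Hardy space
$F^0_{1,2}$. We state it in an equivalent form, see also \cite{K}.

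\begin{thm}[Davis \cite{D}]
A probability measure $\nu$ with finite first moment belongs to $\Law(F^0_{1,2}(\T))$ if, and only if,
\begin{equation}\label{davis}
\int_1^\infty\Bigl|\int_{|y|>t}y\,d\nu(y)\Bigr|\frac{dt}t<\infty .
\end{equation}
\end{thm}

All our spaces contain the constants, so it suffices to consider measures with mean zero. For such $\nu$ put
$$
M_\pm(t)=\int_{\pm y>t}|y|\,d\nu(y),\qquad \lambda_\pm(x)=\inf\{t\ge0:M_\pm(t)\le x\},\quad x>0,
$$
and
$$
D_\nu(x)=|\log^+\lambda_+(x)-\log^+\lambda_-(x)|.
$$
Thus the positive mass is matched with the negative mass in order of height, and $D_\nu$ compares the matched heights.

\begin{thm}\label{thmA}
Let $\nu$ be a probability measure on $\R$ with mean zero.

(i) Let $1<p<\infty$. Let $X=B^0_{p,q}$ with $0<q\le\min(p,2)$, or $X=F^0_{p,q}$ with $0<q\le2$. Then
$$
\nu\in\Law(X)\iff\int|y|^p\,d\nu(y)<\infty .
$$
(ii) Let $0<q\le2$. Then $\nu\in\Law(F^0_{1,q})$ if, and only if, \eqref{davis} holds.

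(iii) Let $0<q\le1$. Then
$$
\nu\in\Law(B^0_{1,q})\iff\int_0^\infty|\{D_\nu>r\}|^q\,dr<\infty .
$$
\end{thm}

For $p=\infty$ we compare $\nu$ with the probability measure $d\gamma=\frac{\ln2}2\,2^{-|\sigma|}d\sigma$.
Let $G:\R\to\R$ be a non-decreasing function which maps $\gamma$ to $\nu$. This is the quantile function of $\nu$
in a logarithmic variable. Put
$$
\omega(\delta)=\sup_{\sigma\in\R}\bigl(G(\sigma+\delta)-G(\sigma)\bigr),\qquad\delta>0 .
$$

\begin{thm}\label{thmB}
Let $1<q<2$. A probability measure $\nu$ belongs to $\Law(B^0_{\infty,q})$ if, and only if,
\begin{equation}\label{condB}
\int_0^1\omega(\delta)^q\,\frac{d\delta}\delta+\int_1^\infty\Bigl(\frac{\omega(\delta)}\delta\Bigr)^qd\delta<\infty
\quad\text{and}\quad\lim_{|\sigma|\to\infty}\bigl(G(\sigma+1)-G(\sigma)\bigr)=0 .
\end{equation}
\end{thm}

For $p<1$, the strongest singularities allowed by \cite{V} require changes of sign.

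\begin{thm}\label{thmC}
Let $0<p<1$. Let $X=B^{\sigma_p}_{p,q}$ with $0<q\le1$ and $u=q$, or $X=F^{\sigma_p}_{p,q}$ with $0<q\le\infty$ and $u=p$.

(i) Every $f\in X$ satisfies
$$
\int_1^\infty\Bigl|\int_{\{|f|>t\}}f\,dx\Bigr|^u\frac{dt}t<\infty .
$$
(ii) Let $g\ge0$ be non-increasing on $(0,1)$. There is $f\in X$ with $f\ge0$ and $f^*\ge g$ if, and only if,
$$
\int_0^1\Bigl(\int_0^tg(y)\,dy\Bigr)^u\frac{dt}t<\infty .
$$
\end{thm}

\begin{rem}
(i) The spaces $B^0_{1,q}$, $q\le1$, all have the same growth envelope, but their sets of laws are pairwise
different. Indeed, if the support of $\nu$ is bounded below, then $\lambda_-$ is bounded and the criterion becomes
$\int_1^\infty M_+(t)^q\frac{dt}t<\infty$. For $q=1$ this is Stein's condition $L\log L$ \cite{St1}.

(ii) Theorem \ref{thmC} (i) fails for $B^0_{1,q}$ with $u=q<1$. Take masses $4^{-k}m_k$ at $-4^k$, masses
$\frac124^{-k}m_k$ at $2\cdot4^k$, and the rest at $0$, where $(m_k)\in\ell_1\setminus\ell_q$ is small and positive.
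Then $D_\nu\le1$, whereas $M_+(t)-M_-(t)=m_k$ for $4^k\le t<2\cdot4^k$.

(iii) A real function in $B^0_{\infty,q}$, $1<q<2$, need not be bounded. Still, by Theorem \ref{thmB}, its quantile
function satisfies a $q$-Dini condition on compact subsets of $(0,1)$.

(iv) We do not determine $\Law(B^0_{\infty,2})$, and for $p<1$ we describe sizes but not laws. The spaces
$B^0_{\infty,q}$ with $q\le1$ consist of continuous functions and are not considered.
\end{rem}

Our constructions place values of many different sizes at one common frequency. This idea is present in the
extremal functions of \cite{V}, see also the building blocks in \cite{Sto}. Averaging over dyadic grids comes from
\cite{D,GJ}. The first step of Section \ref{sec-nec-inf} is a good-$\lambda$ argument in the manner of \cite{BG,CWW}.
The second is related to the lower bounds for laws of stopped Brownian motion in \cite{AS}.

\section{Preliminaries, notation and definitions}

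We write $\log$ for the logarithm to base $2$. The constants $c$, $C$ and those implied by $\lesssim$ and $\approx$
may depend on $n$, $p$, $q$ and on the measure $\nu$.

Fix a smooth $\varphi_0$ with $\varphi_0(\xi)=1$ for $|\xi|\le1$ and $\varphi_0(\xi)=0$ for $|\xi|\ge\frac32$. Let
$\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$ for $j\ge1$, and let $\varphi_j(D)$ be the corresponding
Fourier multipliers.

\begin{dfn}\label{defsp}
The spaces $B^s_{p,q}$ and, for $p<\infty$, $F^s_{p,q}$ consist of the distributions on $\T^n$ for which
$$
\Bigl(\sum_{j\ge0}2^{jsq}\|\varphi_j(D)f|L_p\|^q\Bigr)^{1/q}\quad\text{and}\quad
\Bigl\|\Bigl(\sum_{j\ge0}2^{jsq}|\varphi_j(D)f|^q\Bigr)^{1/q}\Big|L_p\Bigr\|,
$$
respectively, are finite. For $q=\infty$ the sums are replaced by suprema.
\end{dfn}

A function of $x_1$ alone belongs to such a space on $\T^n$ if it does so on $\T$. We therefore take $n=1$ when we
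construct functions with a given law. The following facts are standard, cf. \cite{ST,T-FS1,T-FS3}.

First, $B^0_{p,\min(p,q)}\hookrightarrow F^0_{p,q}$, and $F^0_{p,2}=L_p$ for $1<p<\infty$. The embeddings of Franke
and Jawerth give
\begin{equation}\label{FJ}
B^{\sigma_{p_0}}_{p_0,p}\hookrightarrow F^{\sigma_p}_{p,q}\hookrightarrow B^{\sigma_{p_1}}_{p_1,p},\qquad 0<p_0<p<p_1<1 .
\end{equation}

Secondly, let $k$ have compact support, bounded variation and integral zero, and put $k_j=2^{jn}k(2^j\cdot)$.
For $1\le p\le\infty$ we have $\|k_j*\varphi_i(D)f|L_p\|\lesssim2^{-|i-j|}\|\varphi_i(D)f|L_p\|$. Hence
\begin{equation}\label{means}
\sum_{j\ge0}\|k_j*f|L_p\|^q\lesssim\|f|B^0_{p,q}\|^q .
\end{equation}

Thirdly, for $n=1$ put
$$
E_tf(x)=\frac1t\int_0^t\bigl(f(x+y)-f(x-y)\bigr)dy .
$$
Then $tE_tf$ is the symmetric second difference of a primitive of $f$. The characterization of $B^1_{p,q}$ by
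second differences yields, for $1\le p\le\infty$,
\begin{equation}\label{diff}
\|f|B^0_{p,q}(\T)\|\lesssim\|f|L_1\|+\Bigl(\int_0^1\|E_tf|L_p\|^q\frac{dt}t\Bigr)^{1/q}.
\end{equation}

A {\it bump} is a bounded function on a bounded interval which has integral zero and is extended by zero to $\R$.

\begin{lem}\label{lembump}
Let $f$ be a finite sum of bumps $h_k$ on non-overlapping intervals of $\T$, and let $1\le p\le\infty$. Then
$$
\|E_tf|L_p(\T)\|\le3\Bigl(\sum_k\|E_th_k|L_p(\R)\|^p\Bigr)^{1/p},
$$
with the supremum if $p=\infty$.
\end{lem}
\begin{proof}
A bump has a primitive which vanishes outside its open interval. So it contributes to $E_tf(x)$ only if this
interval contains $x-t$, $x$ or $x+t$. At most three bumps, periodic translates included, do so.
\end{proof}

Let $\M$ be the local grand maximal operator of a sufficiently high order, normalized so that $|f|\le\M f$ a.e.
for $f\in L_1$. It is bounded from $F^0_{r,2}$ to $L_r$ for the finitely many $0<r<\infty$ used below,
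cf. \cite{G,T-FS1}.

\begin{lem}\label{lemmax}
If $f\in L_1(\T^n)$, then for all sufficiently large $t$
$$
\Bigl|\int_{\{|f|>t\}}f\,dx\Bigr|\lesssim t\,|\{\M f>t\}| .
$$
\end{lem}
\begin{proof}
For large $t$ the open set $\Omega=\{\M f>t\}$ has small measure. Let $(\eta_k)$ be a smooth partition of unity
adapted to its Whitney cubes $Q_k$. A fixed dilate of $Q_k$ meets the complement of $\Omega$, so
$|\int f\eta_k|\lesssim t|Q_k|$. This gives $|\int_\Omega f|\lesssim t|\Omega|$. Finally, $\Omega$ contains $\{|f|>t\}$
up to a null set, and the rest of $\Omega$ contributes at most $t|\Omega|$.
\end{proof}

For $0<q\le1$ and a function $Z$ on $(0,\infty)$ we use the Lorentz norm
$$
[Z]_q=\int_0^\infty|\{|Z|>r\}|^q\,dr=q\int_0^\infty Z^*(x)x^{q-1}dx .
$$
It is subadditive. The Lorentz-Shimogaki inequality $\int_0^t(U^*-V^*)^*\le\int_0^t(U-V)^*$ and Hardy's lemma,
cf. \cite[Chapters 2 and 3]{BS}, show that
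\begin{equation}\label{LS}
[U^*-V^*]_q\le[U-V]_q .
\end{equation}
Since $|\{\lambda_\pm>t\}|=M_\pm(t)$, we also have
\begin{equation}\label{D1}
[D_\nu]_1=\int_0^\infty|M_+(2^r)-M_-(2^r)|\,dr .
\end{equation}
Hence \eqref{davis} says that $[D_\nu]_1<\infty$.

\section{Proofs of the main results}

\subsection{Proof of the sufficiency in Theorem \ref{thmA}}

We may assume that $\nu$ is not concentrated at $0$. Put $C_0=(0,2]$ and $C_a=(2^a,2^{a+1}]$ for $a\ge1$. Let
$$
m_{ab}=|\{x:\lambda_+(x)\in C_a,\ \lambda_-(x)\in C_b\}| .
$$
On this set $|a-b|\le D_\nu+1$. We consider only pairs with $m_{ab}>0$. Let $\nu_a^+$ and $\nu_b^-$ be the normalized
restrictions of $\nu$ to $C_a$ and $-C_b$. Denote their means by $\alpha_a$ and $-\beta_b$, so that
$\alpha_a\approx2^a$ and $\beta_b\approx2^b$. As $\sum_bm_{ab}=\alpha_a\nu(C_a)$ and $\sum_am_{ab}=\beta_b\nu(-C_b)$, we have
\begin{equation}\label{decomp}
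\nu=\nu(\{0\})\delta_0+\sum_{a,b}m_{ab}\bigl(\alpha_a^{-1}\nu_a^++\beta_b^{-1}\nu_b^-\bigr).
\end{equation}
Choose non-overlapping intervals $I_{ab}\subset\T$ of length $m_{ab}(\alpha_a^{-1}+\beta_b^{-1})$.

Let $K=K_{ab}\in\N$ and $w=m_{ab}/K$. Define a bump $h$ on two adjacent intervals of lengths $w/\alpha_a$ and
$w/\beta_b$. It is monotone on each of them, with normalized law $\nu_a^+$ on the first and $\nu_b^-$ on the second.
Let $f_{ab}$ be the sum of $K$ translates of $h$ which fill $I_{ab}$. By \eqref{decomp}, the function $f=\sum f_{ab}$
has law $\nu$ for every choice of the numbers $K_{ab}$. The series converges in $L_1$.

Write $H=2^{\max(a,b)}$, $N=|a-b|$ and $\delta=w/H$. The bump has length $L\approx2^N\delta$. Its supremum and its
variation are $\lesssim H$, and $\|h|L_1\|=2w$. Its primitive is bounded by $w$. Consequently,
\begin{equation}\label{onebump}
\|E_th|L_1\|\lesssim w\min\Bigl(\frac t\delta,1,\frac{2^N\delta}t\Bigr),\qquad
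\|E_th|L_\infty\|\lesssim H\min\Bigl(1,\frac\delta t\Bigr).
\end{equation}

{\it Step 1: parts (i) and (iii).} Let $\Gamma$ be a finite set of pairs and $f_\Gamma=\sum_\Gamma f_{ab}$. Choose
the $K_{ab}$, $(a,b)\in\Gamma$, so that all the numbers $\delta$ lie in one interval $[d,2d]$. This is possible for
small $d$. If $p>1$, then Lemma \ref{lembump} and \eqref{onebump} give
$$
\|E_tf_\Gamma|L_p\|^p\lesssim\min\bigl(t/d,(d/t)^{p-1}\bigr)\sum_\Gamma m_{ab}H^{p-1}.
$$
By \eqref{diff}, for every $q>0$,
\begin{equation}\label{groupp}
\|f_\Gamma|B^0_{p,q}\|^p\lesssim\sum_\Gamma m_{ab}2^{(p-1)\max(a,b)} .
\end{equation}
If $p=1$, let $\mu_r$ be the sum of the $m_{ab}$ over the pairs in $\Gamma$ with $|a-b|\ge r$. Then
$\|E_tf_\Gamma|L_1\|\lesssim\mu_0t/d$ for $t\le d$. For $2^rd\le t\le2^{r+1}d$ it is
$\lesssim\sum_{k=0}^r2^{k-r}\mu_k$. So for $q\le1$
\begin{equation}\label{group1}
\|f_\Gamma|B^0_{1,q}\|^q\lesssim\sum_{r\ge0}\mu_r^q .
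\end{equation}

Under the hypotheses of (i) and (iii), respectively, the right-hand sides of \eqref{groupp} and \eqref{group1} are
finite when $\Gamma$ is the set of all pairs. By dominated convergence they are arbitrarily small when $\Gamma$
avoids a large finite set. We can therefore divide the pairs into finite sets $\Gamma_0,\Gamma_1,\dots$ with
$\|f_{\Gamma_k}|B^0_{p,q}\|\le2^{-k}$ for $k\ge1$. Thus $f\in B^0_{p,q}$. The $F$-case of (i) follows from
$B^0_{p,\min(p,q)}\hookrightarrow F^0_{p,q}$.

{\it Step 2: part (ii).} We may assume $q\le1$. Put $Sg=(\sum_j|\varphi_j(D)g|^q)^{1/q}$. We shall use Minkowski's
inequality in the form
\begin{equation}\label{mink}
\Bigl\|\Bigl(\sum|g_k|^q\Bigr)^{1/q}\Big|L_1\Bigr\|^q\le\sum\|g_k|L_1\|^q .
\end{equation}
Fix $(a,b)$ and write $m=m_{ab}$ and $f_{ab}=g'+g''$. Here $g'$ collects from each bump the part with the larger
index (the positive one if $a=b$). It lives on intervals of length $\approx\delta$, placed with period $L$.
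The cancellation of the bumps and their variation give
$$
\|\varphi_j(D)f_{ab}|L_1\|\lesssim m2^jL,\quad
\|\varphi_j(D)g''|L_1\|\lesssim\frac m{2^jL},\quad
\|\varphi_j(D)g'|L_1\|\lesssim\frac m{2^j\delta}.
$$
We use these for $2^j<1/L$, for $2^j\ge1/L$ and for $2^j>1/\delta$, respectively. By \eqref{mink}, they contribute
$\lesssim m$ to $\|Sf_{ab}|L_1\|$.

It remains to consider $g'$ for $1/L\le2^j\le1/\delta$. Let $\varrho(x)$ be the distance of $x$ to the support of
$g'$. The decay of the kernels gives $|\varphi_j(D)g'|\lesssim w2^j(1+2^j\varrho)^{-2}$. The $\ell_q$-norm over these
$j$ is $\lesssim w\min(1/\delta,1/\varrho,L/\varrho^2)$, and this function has integral $\lesssim Kw(1+N)$.
So, uniformly in $K$,
$$
\|Sf_{ab}|L_1\|\lesssim m_{ab}(1+|a-b|).
$$

Outside $I_{ab}$ we have $\int_{\T\setminus I_{ab}}|\varphi_j(D)f_{ab}|\lesssim\min(H2^{-j},m2^jL)$. By \eqref{mink},
$$
e_{ab}:=\int_{\T\setminus I_{ab}}Sf_{ab}\lesssim(HmL)^{1/2},
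$$
which tends to zero as $K\to\infty$. Choose the $K_{ab}$ so that $\sum e_{ab}^q<\infty$. Now
$(Sf)^q\le\sum(Sf_{ab})^q$. We split each term into its parts on and off $I_{ab}$. The former have disjoint
supports, and \eqref{mink} applies to the latter. Hence
$$
\|Sf|L_1\|\lesssim\sum m_{ab}(1+|a-b|)+\Bigl(\sum e_{ab}^q\Bigr)^{1/q}.
$$
The first sum is at most $2M_+(0)+[D_\nu]_1$, which is finite by \eqref{D1}. \qed

\subsection{Proof of the necessity in Theorem \ref{thmA}}

In (i) we have $X\hookrightarrow L_p$. In (ii) we have $\M f\in L_1$, and Lemma \ref{lemmax} gives \eqref{davis}.
Since $B^0_{1,1}=F^0_{1,1}$, only (iii) with $q<1$ is left. Let $f\in B^0_{1,q}$ have law $\nu$.

{\it Step 1: a dyadic martingale.} Let $\Delta_j^zf$ be the difference of the conditional expectations of $f$ on
the dyadic cubes of sides $2^{-j-1}$ and $2^{-j}$, translated by $z\in\T^n$. The integral of $\|\Delta_j^zf|L_1\|$
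over $z$ is an average of $2^n$ norms $\|k_j*f|L_1\|$. Up to a reflection, each $k$ is the normalized indicator of a
child of the unit cube minus the indicator of the unit cube. By Jensen's inequality and \eqref{means},
$\sum_j\|\Delta_j^zf|L_1\|^q<\infty$ for some $z$.

We fix this $z$ and bisect the cubes in one coordinate at a time. This produces a martingale $f_0=0,f_1,\dots$,
which converges to $f$ in $L_1$. In each step the value $v$ on an atom $I$ is replaced by $v\pm d$, $d\ge0$, on its
two halves. The numbers $b_k=\|f_{k+1}-f_k|L_1\|=\sum_Id|I|$ satisfy $\sum b_k^q<\infty$.

{\it Step 2: a matching.} Let $\lambda_\pm^k$ be the functions $\lambda_\pm$ of the law of $f_k$. We construct
positive step functions $X_k,Y_k$ on a common interval such that $X_k^*=\lambda^k_+$, $Y_k^*=\lambda^k_-$ and
\begin{equation}\label{match}
[\log^+X_k-\log^+Y_k]_q\le C\sum_{i<k}b_i^q .
\end{equation}
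For $k=0$ the interval is empty. Given $X_k$, divide the interval into sets indexed by the atoms $I$ with $v>0$. The
set of $I$ has measure $v|I|$, and $X_k=v$ on it. For each atom with $v\ge0$ proceed as follows.
\begin{itemize}
\item If $d\le v$, replace the value $v$ of $X_k$ by $v\pm d$ on subsets of measures $(v\pm d)|I|/2$.
\item If $d>v$, replace it by $v+d$. Also append a new interval of length $(d-v)|I|/2$, on which $X_{k+1}=v+d$ and
$Y_{k+1}=d-v$.
\end{itemize}
Atoms with $v<0$ are treated in the same way, with $|v|$ for $v$ and with $X$ and $Y$ interchanged. The resulting
$X_{k+1}$ and $Y_{k+1}$ have the required rearrangements.

Three ratios of heights occur, namely $(v+d)/v$, $v/(v-d)$ and $(d+v)/(d-v)$. They occur on sets of measure at most
$v|I|$, $(v-d)|I|/2$ and $(d-v)|I|/2$, respectively. In each case, if the ratio exceeds $2^r$, the measure is at most
$d|I|/(2^r-1)$. Let $Z$ be the change of $\log^+X$, or the change of $\log^+Y$, or $\log^+X_{k+1}-\log^+Y_{k+1}$ on
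the new intervals. Then $|\{|Z|>r\}|\le2b_k/(2^r-1)$. As $q<1$, this gives $[Z]_q\lesssim b_k^q$, and \eqref{match}
follows by subadditivity.

By \eqref{LS}, the norms $[\log^+\lambda_+^k-\log^+\lambda_-^k]_q$ are bounded. The convergence $f_k\to f$ in $L_1$
implies the convergence of the functions $M_\pm$ at the continuity points of their limits. So
$\lambda^k_\pm\to\lambda_\pm$ a.e., and Fatou's lemma gives $[D_\nu]_q<\infty$. \qed

\subsection{Proof of the necessity in Theorem \ref{thmB}}\label{sec-nec-inf}

Let $f\in B^0_{\infty,q}\subset L_2$ have law $\nu$. Let $U_0,U_1,\dots$ be independent and uniform on $[0,1]^n$.
The sum $U=\sum_j2^{-j}U_j$ is uniform modulo $\Z^n$, and it has a smooth, compactly supported density $\psi$.
The martingale
$$
Y_j=\E\bigl(f(U)\,|\,U_0,\dots,U_{j-1}\bigr)=\int f\Bigl(\sum_{i<j}2^{-i}U_i+2^{-j}z\Bigr)\psi(z)\,dz
$$
starts at a constant and converges to $Y=f(U)$, which has law $\nu$. Apply \eqref{means} to the first derivatives of
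$\psi(-\cdot)$. We obtain a positive sequence $(a_j)\in\ell_q$ such that, given the past, $Y_{j+1}-Y_j$ is an
$a_j$-Lipschitz function of $U_j$, has mean zero and is bounded by $a_j$.

{\it Step 1: large increments of $G$.} Let $k\ge0$, and let $b_1\ge b_2\ge\dots$ be the rearrangement of
$(a_j)_{j\ge k}$. For $N\in\N$ put
$$
K_k(N)=\sum_{i\le N}b_i+\sqrt N\Bigl(\sum_{i>N}b_i^2\Bigr)^{1/2},\qquad A=\|b|\ell_2\|\le K_k(N).
$$
Let $\sigma\ge0$, and assume that $k=0$ or $G(\sigma)\ge Y_0+\sum_{j<k}a_j$. We claim that
\begin{equation}\label{large}
G(\sigma+N)-G(\sigma)\le6K_k(N).
\end{equation}

Let $T$ be the first $j$ with $Y_j>G(\sigma)+2A$. Then $T>k$. For $k=0$ this follows from Chebyshev's inequality and
$\PP(Y\le G(\sigma))\ge\frac12$. Hence $Y_T\le G(\sigma)+3A$ if $T<\infty$. Chebyshev's inequality after the time $T$ gives
$$
\tfrac34\,\PP(T<\infty)\le\PP(Y>G(\sigma))\le2^{-\sigma-1}.
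$$
In $Y-Y_T$ we estimate the increments belonging to $b_1,\dots,b_N$ trivially, and apply Azuma's inequality to the
others. The conditional probability of $Y-Y_T>3K_k(N)$ is then at most $e^{-9N/2}\le2^{-N-1}$. Therefore
$\PP(Y>G(\sigma)+6K_k(N))<2^{-\sigma-N-1}$, which proves \eqref{large}.

Applying this also to $-f$, we get $\omega(N)\le12K_0(N)$. Moreover, $\sum_N(K_0(N)/N)^q\lesssim\sum a_j^q$. For the
first term of $K_0$ this is Hardy's inequality, as $q>1$. For the second term it follows from $q<2$ and
$$
\sum_m2^{m(1-q/2)}\sum_{l\ge m}2^{lq/2}b_{2^l}^q\lesssim\sum_l2^lb_{2^l}^q .
$$
So the second integral in \eqref{condB} is finite. If $G$ is bounded above, then $G(\sigma+1)-G(\sigma)\to0$ as
$\sigma\to\infty$. Otherwise the same follows from \eqref{large}, since we may let $k\to\infty$ with $\sigma$. The limit
at $-\infty$ is treated symmetrically.

{\it Step 2: the mass of small intervals.} Put $\Lambda(h)=\sum_j\ln(1+a_j^2/h^2)$. We show that, for $y\in\R$ and $h>0$,
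\begin{equation}\label{small}
\PP(|Y-y|<h)\ge e^{-C(1+\Lambda(h))}\min\bigl(\PP(Y\le y),\PP(Y\ge y)\bigr).
\end{equation}
By translation, scaling and symmetry, let $y=0$, $h=1$ and $Y_0\le0$. Let $Z$ be an $a$-Lipschitz function on the
unit cube with mean $x$ and $|Z-x|\le a$. The $L_1$-Poincar\'e inequality, applied to a truncation of $Z$, gives
\begin{equation}\label{poinc}
\PP(\alpha<Z<\beta)\ge c\,\frac{\beta-\alpha}a\min\bigl(\PP(Z\le\alpha),\PP(Z\ge\beta)\bigr),\qquad\alpha<\beta .
\end{equation}

We first bring the martingale close to $0$. If $x\le-\frac12$, then $|x|\le(|x|+a)\PP(Z\le0)$, and so
$\PP(Z\le0)\ge1/(1+2a)$. By \eqref{poinc},
$$
\PP(0<Z<\tfrac12)\ge c(1+a^2)^{-1}\PP(Z\ge\tfrac12).
$$
Let $T$ be the first $j$ with $Y_j>-\frac12$. Applying the last inequality at each step before $T$, we obtain
\begin{equation}\label{hit}
\PP(T<\infty,\ |Y_T|<\tfrac12)\ge ce^{-\Lambda(1)}\PP(T<\infty)\ge ce^{-\Lambda(1)}\PP(Y\ge0).
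\end{equation}

Next let $\Phi(x)=(1-x^2)_+^2$. We claim that
\begin{equation}\label{stay}
\E\,\Phi(Z)\ge(1+a^2)^{-C}\Phi(x).
\end{equation}
It suffices to consider $0\le x<1$. Let $a\le0.1$. For $x\ge0.7$ we use Jensen's inequality, as $\Phi$ is convex on
$[0.6,\infty)$. For $x\le0.7$ we have $\Phi(x)\ge\frac14$, and $\Phi''\ge-4$ gives $\E\,\Phi(Z)\ge(1-8a^2)\Phi(x)$.

Now let $a>0.1$. Put $d=1-x$ and $R=(1-Z)_+$. Then $\E R\ge d$, $R\le1+a$ and $\Phi(x)\le4d^2$. On the set
$\{Z\ge-\frac12\}$ we have $\Phi(Z)\ge R^2/4$. If this set contributes at least $d/2$ to $\E R$, then
$\E\,\Phi(Z)\ge d^2/16$. Otherwise $\PP(Z<-\frac12)\ge d/(2+2a)$. Also $\PP(Z\ge-\frac14)\ge c/(1+a)$, since $\E Z\ge0$
and $Z\le1+a$. Then \eqref{poinc} gives $\PP(-\frac12<Z<-\frac14)\ge cd/(1+a^2)$. In both cases
$\E\,\Phi(Z)\ge c(1+a^2)^{-1}\Phi(x)$. As $a>0.1$, this implies \eqref{stay}.

We iterate \eqref{stay} after the time $T$. On the event in \eqref{hit}, the conditional expectation of $\Phi(Y)$ is
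at least $\Phi(\frac12)e^{-C\Lambda(1)}$. This proves \eqref{small}.

{\it Step 3: small increments of $G$.} Let $\delta\le1$ and $\omega(\delta)>2h$. Choose $\sigma$ with
$G(\sigma+\delta)-G(\sigma)>2h$, and let $y$ be the midpoint of these two values. The left-hand side of \eqref{small}
is $\lesssim\delta2^{-|\sigma|}$, and the minimum on the right is $\gtrsim2^{-|\sigma|}$. Thus
$\ln(1/\delta)\lesssim1+\Lambda(h)$. Integration over the level sets of $\omega$ gives
$$
\int_0^1\omega(\delta)^q\frac{d\delta}\delta\lesssim\int_0^{\omega(1)}h^{q-1}(1+\Lambda(h))\,dh
\lesssim\omega(1)^q+\sum_ja_j^q .
$$
Here we used that $\int_0^\infty h^{q-1}\ln(1+h^{-2})\,dh<\infty$ for $q<2$. \qed

\subsection{Proof of the sufficiency in Theorem \ref{thmB}}

By \eqref{condB}, $G$ is continuous and $\omega$ is finite. Also, $\omega$ is subadditive. We may assume that $G$ is
not constant. We shall construct a function $S$ on $\T$ with law $\gamma$ such that $G\circ S\in B^0_{\infty,q}$.
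Each unit interval in the tails of $\gamma$ will be carried by the summit of one bump.

Choose $\alpha<\beta$ with $G(\alpha)<G(\beta)<\sup G$, and put $\kappa=\frac{G(\beta)-G(\alpha)}{2(\beta-\alpha)}$.
Let $\rho$ maximize $G(\sigma)-\kappa\sigma$ on $[\alpha,\beta]$. Then $\rho>\alpha$. We describe the bumps for the
upper tail in coordinates in which $\rho=0$ and $G(\rho)=0$. In these coordinates $\gamma$ still has density
$\approx2^{-|\sigma|}$, and
\begin{equation}\label{base}
\sup G>0,\qquad G(-r)\le-\kappa r\quad\text{for small }r>0 .
\end{equation}
The bumps for the lower tail are obtained in the same way from $-G(-\cdot)$, with their own base point.
Put $\eps=1/16$. The index $\tau$ runs through the integers $\tau\ge\tau_0$, where $\tau_0$ is large.

{\it Step 1: a descent with small steps.} For $m\ge0$ with $2^m\le\tau$, consider the block
$[\tau+1-2^{m+1},\tau+1-2^m]\cap[0,\tau]$. Cut it at the integers and at fewer than $2^m$ further points, so that
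$G$ increases by at most $2^{-m}\omega(2^m)$ on each piece. Let $\tau=t_0>\dots>t_R=0$ be all the cuts. If
$[t_{i+1},t_i]$ lies in the $m$-th block, then $2^m\le i+1\le2^{m+2}$. It follows that
\begin{equation}\label{nodes}
\tau-t_i\le i\le4(\tau+1-t_i),\qquad0\le i\le R .
\end{equation}
Put $s_i=t_i+2^{-\eps i}$ for $0\le i\le R$, and $s_i=0$ for $i>R$. Put also $s_{-1}=\tau+2$ and
$g_i=G(s_i)-G(s_{i+1})$. For $0\le i\le R$ we have
\begin{equation}\label{steps}
c2^{-\eps i}\le s_i-s_{i+1}\le2,\qquad g_i\lesssim\theta_i:=\frac{\omega(i+1)}{i+1}+\omega(2^{-\eps i}).
\end{equation}
Moreover, $g_{-1}\le\omega(1)$. The sequence $\theta$ belongs to $\ell_q$ by \eqref{condB}, and
$\theta_i\le2\theta_k$ for $i\ge k$ by subadditivity. For fixed $i$, we have $g_i\le G(\tau+2)-G(\tau-i-1)\to0$ as
$\tau\to\infty$. Hence
\begin{equation}\label{vanish}
\sup_{i\ge-1}g_i\to0\qquad(\tau\to\infty).
\end{equation}

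{\it Step 2: the bumps.} We define a continuous function $S_\tau$ on an interval, made up of a summit, two flanks and
a valley. We say that a part of $S_\tau$ {\it uses} its image of Lebesgue measure, multiplied by $2^{-\tau}$.

A {\it flank} consists of consecutive intervals of lengths $\eta2^{\eps i}$, $0\le i\le R$. On the $i$-th of them
$S_\tau$ runs linearly from $s_i$ to $s_{i+1}$. By \eqref{nodes} and \eqref{steps}, its image measure has density
$\lesssim\eta2^{2\eps i}\lesssim\eta2^{(\tau-\sigma)/2}$ at $\sigma\in[s_{i+1},s_i]$. All flanks together use a density
$$
\lesssim\eta\sum_{\tau\ge\sigma-1}2^{-\tau}2^{(\tau-\sigma)/2}\lesssim\eta2^{-\sigma},\qquad\sigma\ge0 .
$$
Fix $\eta>0$, independently of $\tau_0$, so that the flanks for both tails use at most $\gamma/4$. Let $\gamma'$ be
what remains of $\gamma$.

The {\it summit} lies between the two flanks. It rises from $\tau+1$ to $\tau+2$ and falls back symmetrically, in
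such a way that it uses exactly the restriction of $\gamma'$ to $[\tau+1,\tau+2]$. There $2^\tau\gamma'$ has density
$\approx1$. So the summit has length $\approx1$ and Lipschitz constant $\lesssim1$.

Let $P_\tau$ be the function $G\circ S_\tau$ on the summit and the flanks, extended by zero. By \eqref{base} and
\eqref{nodes}, $1\lesssim\int P_\tau\lesssim\tau2^{4\eps\tau}$.

The {\it valley} follows the second flank. In it $S_\tau$ runs at constant speed from $0$ to $-r$ and back, where
$r=2^{-\eps\tau}$. Let $V_\tau$ be the function $G\circ S_\tau$ on the valley, extended by zero. We choose the length
$W$ of the valley so that $h_\tau=P_\tau+V_\tau$ has integral zero. The mean of $-G$ on $[-r,0]$ lies between
$\kappa r/2$ and $\omega(r)$. Hence, for large $\tau_0$,
$$
1\le W\lesssim\tau2^{5\eps\tau},\qquad W/r\le2^{\tau/2}.
$$
So the valleys use a density $\lesssim2^{-\tau_0/2}$, within distance $1$ of the base points. For large $\tau_0$ they
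use at most $\gamma/4$, and nothing from the ranges of the summits.

{\it Step 3: estimates.} Put $\Theta_\tau(t)=\|E_th_\tau|L_\infty\|$. We claim that
\begin{equation}\label{adm}
\int_0^\infty\sup_\tau\Theta_\tau(t)^q\,\frac{dt}t<\infty\qquad\text{and}\qquad
\lim_{\tau\to\infty}\Theta_\tau(t)=0\quad\text{for }t>0 .
\end{equation}
For any function $h$, the number $|E_th(x)|$ is at most the oscillation of $h$ on $[x-t,x+t]$, and at most
$\|h|L_1\|/t$. The functions $S_\tau$ are uniformly Lipschitz. So for $t\le1$
$$
\Theta_\tau(t)\lesssim\min\Bigl(\omega(t),\ \sup_ig_i+\omega(2^{-\eps\tau})\Bigr).
$$

For $t>1$ choose $k\in\N$ with $2^{\eps(k-1)}<t\le2^{\eps k}$. The function $(P_\tau-G(s_k))_+$ has integral
$\lesssim\sum_{i<k}2^{\eps i}g_i$. The function $\min(P_\tau,G(s_k))$ varies only on the flank intervals with
$i\ge k$, and these have length $\gtrsim t$. Therefore
$$
\|E_tP_\tau|L_\infty\|\lesssim\sum_{i=-1}^{k-1}2^{\eps(i-k)}g_i+\sup_{i\ge k}g_i .
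$$
By \eqref{steps}, the right-hand side is dominated, as a sequence in $k$, by a fixed element of $\ell_q$.
By \eqref{vanish}, it tends to zero as $\tau\to\infty$. For the valley we have
$$
\|E_tV_\tau|L_\infty\|\lesssim\min\bigl(\omega(2^{-\eps\tau}),2^\tau/t\bigr)\le\omega(t^{-\eps/2})+t^{-1/2},
$$
as one sees by comparing $2^\tau$ with $\sqrt t$. These bounds and \eqref{condB} prove \eqref{adm}.

{\it Step 4: assembly.} The unused part of $\gamma$ lives on a compact interval which contains both base points.
Its density there lies between two positive constants. So there is a Lipschitz function $S_0$ on $\T$ of the
following form. It runs once up and once down through this interval, and its image measure is the unused part of
$\gamma$, apart from two plateaus at the base points. The length of each plateau is the total mass used by the
corresponding family of bumps. By \eqref{diff} and \eqref{condB}, $G\circ S_0\in B^0_{\infty,q}$.

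Let $\Gamma$ be a finite set of indices and $J=\max\Gamma$. For each $\tau\in\Gamma$ put $2^{J-\tau}$ translates of
$S_\tau(2^J\cdot)$ on the plateau, all without overlap. Their image measure is exactly the measure used by $S_\tau$.
This adds to $G\circ S_0$ a sum $f_\Gamma$ of bumps. By Lemma \ref{lembump} and \eqref{diff},
$$
\|f_\Gamma|B^0_{\infty,q}\|\lesssim\sum_{\tau\in\Gamma}2^{-\tau}\tau2^{4\eps\tau}
+\Bigl(\int_0^\infty\sup_{\tau\in\Gamma}\Theta_\tau(t)^q\frac{dt}t\Bigr)^{1/q}.
$$
By \eqref{adm} and dominated convergence, this tends to zero as $\min\Gamma\to\infty$. So we may divide the indices
into finite sets $\Gamma$ for which these norms are summable. We do this for both tails. The plateaus are then
filled, the resulting function $S$ has law $\gamma$, and $G\circ S\in B^0_{\infty,q}$ has law $\nu$. \qed

\subsection{Proof of Theorem \ref{thmC}}

By \eqref{FJ}, it suffices to treat $X=B^{\sigma_p}_{p,u}$ for all $0<p<1$ and $0<u\le1$.

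Choose $p<r_0<1<r_1<\infty$ and put $s_i=\frac np-\frac n{r_i}$. By the Sobolev embedding,
$B^{s_i}_{p,p}\hookrightarrow F^0_{r_i,2}$. So the sublinear operator $\M$ is bounded from $B^{s_i}_{p,p}$ to $L_{r_i}$.
Real interpolation shows that it maps $X$ to $L_{1,u}$. This means that
$$
\int_0^\infty\bigl(t\,|\{\M f>t\}|\bigr)^u\frac{dt}t<\infty,\qquad f\in X .
$$
Now (i) follows from Lemma \ref{lemmax}. For $f\ge0$ we have
$\int_0^tf^*\le t^{1/2}+\int_{\{f>t^{-1/2}\}}f$, so (i) implies the necessity in (ii).

For the sufficiency, take a smooth $\chi\ge0$ which is supported in $(-\frac12,\frac12)^n$ and equals $1$ on
$[-\frac14,\frac14]^n$. Put $\chi_j=2^{jn}\chi(2^j\cdot)$ and $\mu_j=2^{-jn}g(2^{-(j+2)n})$. The function
$$
f=g(2^{-n})+\sum_{j\ge0}\mu_j\chi_j
$$
on $[-\frac12,\frac12]^n$ is non-negative and satisfies $f^*\ge g$. The numbers
$R_j=\sum_{i\ge j}\mu_i\lesssim\int_0^{2^{-jn}}g$ form a sequence in $\ell_u$. Summation by parts gives
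$$
f=g(2^{-n})+R_0\chi_0+\sum_{j\ge1}R_j(\chi_j-\chi_{j-1}).
$$
The functions $\chi_j-\chi_{j-1}$ are $L_1$-normalized dilates of one smooth function with integral zero. Up to a
constant they are atoms for $B^{\sigma_p}_{p,u}$, one at each level. The atomic decomposition theorem
\cite[Section 1.5]{T-FS3} therefore gives $f\in X$. \qed

\begin{thebibliography}{99}
\bibitem{AS} S. Ankirchner and P. Strack, Skorokhod embeddings in bounded time, Stoch. Dyn. 11 (2011), 215--226.
\bibitem{BS} C. Bennett and R. Sharpley, {\it Interpolation of operators}, Academic Press, 1988.
\bibitem{BG} D. L. Burkholder and R. F. Gundy, Extrapolation and interpolation of quasi-linear operators on martingales, Acta Math. 124 (1970), 249--304.
\bibitem{CWW} S.-Y. A. Chang, J. M. Wilson and T. H. Wolff, Some weighted norm inequalities concerning the Schr\"odinger operators, Comment. Math. Helv. 60 (1985), 217--246.
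\bibitem{Ci} A. Cianchi, Rearrangements of functions in Besov spaces, Math. Nachr. 230 (2001), 19--35.
\bibitem{D} B. Davis, Hardy spaces and rearrangements, Trans. Amer. Math. Soc. 261 (1980), 211--233.
\bibitem{GJ} J. B. Garnett and P. W. Jones, BMO from dyadic BMO, Pacific J. Math. 99 (1982), 351--371.
\bibitem{GR} A. M. Garsia and E. Rodemich, Monotonicity of certain functionals under rearrangement, Ann. Inst. Fourier 24 (1974), 67--116.
\bibitem{G} D. Goldberg, A local version of real Hardy spaces, Duke Math. J. 46 (1979), 27--42.
\bibitem{H} D. D. Haroske, {\it Envelopes and sharp embeddings of function spaces}, Chapman \& Hall/CRC, 2007.
\bibitem{K} N. J. Kalton, Differentials of complex interpolation processes for K\"othe function spaces, Trans. Amer. Math. Soc. 333 (1992), 479--529.
\bibitem{ST} H.-J. Schmeisser and H. Triebel, {\it Topics in Fourier analysis and function spaces}, Wiley, 1987.
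\bibitem{SiTr} W. Sickel and H. Triebel, H\"older inequalities and sharp embeddings in function spaces of $B^s_{pq}$ and $F^s_{pq}$ type, Z. Anal. Anwendungen 14 (1995), 105--140.
\bibitem{St1} E. M. Stein, Note on the class $L\log L$, Studia Math. 32 (1969), 305--310.
\bibitem{Sto} D. Stolyarov, On embedding of Besov spaces of zero smoothness into Lorentz spaces, arXiv:2301.06370.
\bibitem{T-FS1} H. Triebel, {\it Theory of function spaces}, Birkh\"auser, 1983.
\bibitem{T-SF} H. Triebel, {\it The structure of functions}, Birkh\"auser, 2001.
\bibitem{T-FS3} H. Triebel, {\it Theory of function spaces III}, Birkh\"auser, 2006.
\bibitem{V} J. Vyb\'\i ral, On sharp embeddings of Besov and Triebel-Lizorkin spaces in the subcritical case, arXiv:0809.0570.
\end{thebibliography}

\end{document}
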